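# Pulsating fronts without a principal eigenfunction: the exact set of speeds for nonlocal KPP systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the positive speeds at which a cooperative KPP system with nonlocal dispersal in a space-time periodic medium has a pulsating front. No principal eigenfunction is assumed to exist. This answers questions of Coville–Dávila–Martínez, Shen–Zhang and Rawal–Shen–Zhang. The set of speeds is the half-line $[c^*,\infty)$ with an explicit closed interval removed, and it can be bounded, disconnected or empty. At each removed speed there is a continuous front whose leading edge stays at positive density on the null set of most favourable sites. We also characterize the media that have no transition front of any shape. With smooth coefficients, speeds can be lost exactly in dimensions $N\ge3$, and all fronts can be lost exactly in dimensions $N\ge5$.

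## 1. Introduction

We study
$$u_t=Ku+f(t,x,u),\qquad (Ku)_i(x)=\int_{\mathbb R^N}J_i(x,y)u_i(y)\,dy,\qquad u\in\mathbb R^m. \tag{1}$$
The losses due to dispersal are included in $f$.

### 1.1 Previous results

For periodic KPP equations with local diffusion, pulsating fronts exist exactly for $c\ge c^*$ (see [W]). For (1) the solution map is not compact, and the linearization at $0$ may have no principal eigenfunction.

Wang and Zhang [WZ] show that a *generalized* principal eigenvalue can replace the true one in the threshold dynamics of time-periodic cooperative systems. They close by turning to propagation. For spreading speeds the replacement is known to work: see [SZ1, RSZ] for scalar equations and [VX] for spatially periodic systems. The main results on fronts are the following.

* Coville, Dávila and Martínez [CDM] treat scalar autonomous equations with a symmetric kernel. Assuming that a principal eigenfunction exists, they prove that fronts exist exactly for $c\ge c^*$. They pose as an open problem "whether some type of pulsating front exists" without this assumption, and they expect any such front to be qualitatively different.
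* Shen and Zhang [SZ2] assume principal eigenfunctions. They obtain fronts for $c>c^*$, unique among those with the same tail, and leave existence in general media with $N\ge3$ open.
* Rawal, Shen and Zhang [RSZ] extend existence for $c>c^*$ to space-time periodic media, under the same assumption. They leave open both its removal and the case $c=c^*$.
* Bao, Shen and Shen [BSS] treat cooperative systems with $c>c^*$. Their spectral formula for the speed again assumes principal eigenvalues.

We solve this existence problem, for systems and including $c=c^*$. It turns out that, for fronts, the generalized eigenvalue cannot always replace the true one.

Upper bounds on front speeds are known for local diffusion in *non-periodic* media [NRRZ, LXZZ], and [NRRZ] gives such a medium with no front. Waves that concentrate in a trait variable appear in [G]. To my knowledge, no spatially periodic KPP medium was known to lose fronts at speeds $c\geq c^*$.

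### 1.2 Setting

"Periodic" means $1$-periodic in $t$ and $\mathbb Z^N$-periodic in $x$. Put $Q=[0,1)^N$ and $\mathbf 1=(1,\dots,1)$. For $v\in\mathbb R^m$ put $|v|=\sum|v_i|$. Inequalities are componentwise, and $\gg$ means strict in every component. We assume:

* **(H1)** Each $J_i\ge0$ is continuous, $J_i(x,x)>0$, $J_i(x,y)=0$ for $|x-y|\ge R_0$, and $J_i(x+z,y+z)=J_i(x,y)$ for $z\in\mathbb Z^N$.
* **(H2)** $f$ and $D_uf$ are continuous and periodic, $f(t,x,0)=0$, and (1) has a continuous periodic solution $p\gg0$. The matrix $A(t,x)=D_uf(t,x,0)$ is irreducible at every point. For $0\le u\le p$, the off-diagonal entries of $D_uf$ are nonnegative and $|f-Au|\le C|u|^{1+\alpha}$, where $\alpha>0$.
* **(H3)** For $0\ll u\le p$ and $0<\rho<1$, we have $D_uf(t,x,u)\le A(t,x)$ and $f(t,x,\rho u)\gg\rho f(t,x,u)$.

For $m=1$, (H3) says that $f/u$ is strictly decreasing.

Solutions, subsolutions and supersolutions of (1) are Borel functions with $0\le u\le p$. For every $x$, they are locally Lipschitz in $t$ and satisfy the equation or inequality. No continuity in $x$ is required. *Entire* means defined for all $t\in\mathbb R$.

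Let $\Phi(t,\tau)$ be the solution operator of $v_t=Kv+Av$. Let $\Gamma_x(t,\tau)$ be the fundamental matrix of $y'=A(t,x)y$, and let $e^{\theta(x)}$ be the Perron root of $\Gamma_x(1,0)$. With $E_\xi(x)=e^{-\xi\cdot x}\mathbf 1$, define
$$\Theta=\max\theta,\qquad \lambda(\xi)=\lim_{n\to\infty}\frac1n\log\sup_x e^{\xi\cdot x}|\Phi(n,0)E_\xi(x)|.$$

Thus $\lambda(\xi)$ is the periodic generalized principal eigenvalue of $-\partial_t+K_\xi+A$, where $K_\xi$ has kernels $J_i(x,y)e^{\xi\cdot(x-y)}$. Always $\lambda\ge\Theta$. A positive continuous eigenfunction exists exactly when $\lambda(\xi)>\Theta$ (see [BS], [RSZ], [WZ, §2]), although we will not need this fact.

For a unit vector $e$, set
$$F=\{\xi:\lambda(\xi)=\Theta\},\qquad c^*(e)=\min_{\mu>0}\frac{\lambda(\mu e)}{\mu},$$
$$G(e)=\{c>0:\ (\Theta/c)\,e\in F\}\ \text{ if }\Theta>0,\qquad G(e)=\emptyset\ \text{ if }\Theta\le0 .$$
The set $F$ is compact and convex. Hence $G(e)$ is a closed subinterval of $[c^*(e),\infty)$, possibly empty or unbounded. If $\Theta>0$, then $c^*(e)>0$.

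**Definition.** A *weak front* of speed $c$ in direction $e$ is a Borel function $U(s,t,x)$, periodic in $(t,x)$, with two properties:

* $u^\sigma(t,x)=U(x\cdot e-ct+\sigma,t,x)$ is an entire solution for every $\sigma\in\mathbb R$;
* $U(-\infty,t,x)=p(t,x)$ and $U(+\infty,t,x)=0$ for every $t$ and almost every $x$.

It is a *pulsating front* if both limits are uniform in $(t,x)$, as required in [CDM, SZ2].

### 1.3 Results

**Theorem 1 (the set of speeds).** *Let $|e|=1$ and $c>0$.*

*(a) A weak front exists if and only if $c\ge c^*(e)$. In that case there is one, $U_c$, that is continuous, is nonincreasing in $s$, and tends to $p$ uniformly as $s\to-\infty$. If $f$ and $p$ are independent of $t$, so is $U_c$.*

*(b) A pulsating front exists if and only if*
$$c\in[c^*(e),\infty)\setminus G(e).$$
*In that case $U_c$ is a pulsating front and decays exponentially as $s\to+\infty$.*

*(c) If $c\in G(e)$, then $\{\theta=\Theta\}$ is a null set and*
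$$U_c(+\infty,t,x)=\begin{cases}0,&\theta(x)<\Theta,\\ q(t,x)\gg0,&\theta(x)=\Theta,\end{cases}$$
*where $q(\cdot,x)$ is the positive periodic solution of $y'=f(t,x,y)$ below $p$.*

Call an entire solution *spike-free* if for each $\varepsilon>0$ there is $L$ such that, for all $(t,x)$,
$$|u(t,x)|\ge\varepsilon\ \Longrightarrow\ \int_{B_L(x)}|u(t,y)|\,dy\ge 1/L .$$
Uniformly continuous solutions are spike-free. So are pulsating fronts and, more generally, transition fronts of any shape between $0$ and $p$ in the sense of Berestycki and Hamel [BH]. Indeed, for such a front, every point where $|u|\ge\varepsilon$ is within a bounded distance of a unit ball on which $u\ge p/2$.

**Theorem 2 (Liouville theorem).** *The following are equivalent.*

1. *$c^*(e)\in G(e)$ for every $e$.*
2. *There is no pulsating front.*
3. *There is no transition front between $0$ and $p$.*
4. *The only uniformly continuous entire solutions are $0$ and $p$.*
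5. *The only spike-free entire solutions are $0$ and $p$.*

**Theorem 3 (sharp dimensions).**

*(a) If $(\Theta-\theta)^{-1}\notin L^1(Q)$, then $G(e)=\emptyset$ for all $e$. If $(\Theta-\theta)^{-1}\notin L^2(Q)$, then $c^*(e)\notin G(e)$ for all $e$. When $A$ has two continuous $x$-derivatives, these conditions hold for $N\le2$ and $N\le4$ respectively.*

*(b) Let $J$ be a smooth even probability density, positive exactly on the open unit ball. Let $b$ be continuous and periodic, with $\min b=0$ and $J*(1/b)\le\frac12$. For $\Theta>0$, consider*
$$u_t=J*u-u+u\,(1+\Theta-b(x)-u). \tag{2}$$
*Its pulsating front speeds form the set $[c^*(e),c^\dagger(e))$, where $c^\dagger(e)<\infty$. If also $1/b\in L^2(Q)$ and $\Theta$ is small, the statements of Theorem 2 hold.*

For example, take $b=L\sum_j\sin^2\pi x_j$ with $L$ large.

* For $N=3,4$, the speeds form a nonempty bounded interval. Replacing $J(x)$ by $J(x)e^{-kx\cdot e}$ translates $F$ by $ke$. For large $k$, the interval $G(e)$ is then compact and does not contain $c^*(e)$, so the set of speeds is disconnected.
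* For $N\ge5$ and small $\Theta$, there is no transition front, although front-like data spread at the positive speed $c^*(e)$ by [SZ1].

The second phenomenon also occurs for $N=1$, with the Hölder coefficient $b=L|\sin\pi x|^{1/3}$.

**Theorem 4 (uniqueness).** *Let $f$ and $p$ be independent of $t$. Every continuous pulsating front $U(s,x)$ of speed $c>0$ equals $U_c(s+\sigma,x)$ for some $\sigma$.*

Theorem 4 includes $c=c^*$ and assumes nothing about the tail. We do not claim uniqueness in time-dependent media or for $c\in G(e)$.

## 2. Preliminaries

The letters $C$ and $\gamma$ denote positive constants that may change from line to line. We write $f(u)$ for $f(t,x,u)$, and we freely use Duhamel's formula and the comparison principle for cooperative systems. By (H3),
$$f(v)-f(u)\le A(v-u)\quad(0\le u\le v\le p),\qquad f(u)\ll 2f(u/2)\le Au\quad(0\ll u\le p). \tag{3}$$

We record four properties of $\lambda$.

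* It is convex by Hölder's inequality, hence continuous.
* Since $\Phi v(x)\ge\Gamma_xv(x)$ for $v\ge0$, we have $\lambda\ge\Theta$.
* Comparison gives $\lambda(\xi)\ge\min_{i,x}\int J_i(x,y)e^{\xi\cdot(x-y)}dy-C$, so $\lambda(\xi)/|\xi|\to\infty$.
* By (3), $e^{\delta t}p$ is a subsolution of the linearized system for small $\delta>0$, so $\lambda(0)>0$.

In particular, $F$ is compact and convex, and the minimum defining $c^*$ is attained.

Perron–Frobenius theory gives a continuous periodic $\psi(t,x)\gg0$ with $\psi_t=\theta\psi-A^{T}\psi$. Hence
$$\gamma e^{\theta(x)(t-\tau)}|v|\le|\Gamma_x(t,\tau)v|\le Ce^{\theta(x)(t-\tau)}|v|\qquad(v\ge0,\ t\ge\tau). \tag{4}$$
For each $k>0$, comparison also gives
$$\Phi(t+r,t)\big(e^{-k|\cdot-y|}\mathbf 1\big)\le e^{C_kr}e^{-k|\cdot-y|}\mathbf 1\qquad(r\ge0). \tag{5}$$

**Lemma 1 (weak Harnack inequality).** *Let $u\ge0$ be a supersolution of (1) or a solution of the linearized system. For each $R$ there is $\gamma_R>0$, independent of $u$, such that*
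$$u(t+r,x)\ge\gamma_R\Big(\int_{B_R(x)}|u(t,y)|\,dy\Big)\mathbf 1\qquad(1\le r\le3).$$

*Proof.* Fix $\varepsilon>0$ so small that $((A_{ij}-\varepsilon)^+)$ is irreducible everywhere. Write $f(u)=Bu$ with $B=\int_0^1D_uf(su)\,ds$. Restricting the integral to a short interval $[0,\rho]$ gives $B_{ij}\ge\rho(A_{ij}-\varepsilon)^+$ for $i\ne j$. Let $A_0$ have these off-diagonal entries, and $-C$ on the diagonal. In both cases of the lemma, $u_t\ge Ku+A_0u$.

From $u_t\ge Ku-Cu$ we get $u(t+\frac12)\ge e^{-C/2}e^{K/2}u(t)$. By (H1), the kernels of a high power of $K$ are bounded below on $|x-y|\le R$. Thus $|u(t+\frac12,x)|\ge\gamma\int_{B_R(x)}|u(t)|$.

On $[t+\frac12,t+r]$, use $u_t\ge A_0u$ at the point $x$. By irreducibility and compactness, all entries of the corresponding fundamental matrix have a uniform positive lower bound. ∎

**Lemma 2 (sliding).** *Let $u,v\ge\gamma\mathbf 1$ be entire solutions of (1). Then $u=v$. The same holds for entire solutions in $[\gamma\mathbf 1,p]$ of $y'=w(t)+f(t,x,y)$, where $x$ is fixed and $w\ge0$.*

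*Proof.* Let $\rho_*=\sup\{\rho\le1:\rho v\le u\}>0$, and suppose $\rho_*<1$. By (H3) and compactness, there is $\varepsilon\in(0,1-\rho_*)$ with $f(\rho v)\ge\rho f(v)+\varepsilon v$ for $\rho\in[\rho_*,\rho_*+\varepsilon]$.

Then $(\rho_*+\varepsilon(t-t_0))v$ is a subsolution on $[t_0,t_0+1]$, for every $t_0$. Hence $(\rho_*+\varepsilon)v\le u$, a contradiction. So $v\le u$, and we conclude by symmetry. ∎

For integers $n$ and $z\in\mathbb Z^N$, define
$$M(n,z)=\int_{Q+z}|u(n,x)|\,dx,\qquad \beta(n,z)=\inf_{x\in Q+z}\min_i\big[\Phi(n,0)(1_Q\mathbf 1)\big]_i(x),$$
with $n\ge1$ in the second definition. Lemma 1 and periodicity give
$$\beta>0,\qquad \beta(n+n',z+z')\ge\beta(n,z)\beta(n',z'). \tag{6}$$
These numbers will take the place of eigenfunctions.

**Lemma 3.** *(a) If $\beta(n,z)\le Ce^{\omega n-\xi\cdot z}$ for all $(n,z)$, then $\lambda(\xi)\le\omega$.*

*(b) There are $\gamma_0>0$ and numbers $\eta_{n,z}>0$ such that every supersolution of (1) satisfies*
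$$M(k+n+1,z'+z)\ge\gamma_0\beta(n,z)\min\{M(k,z'),\eta_{n,z}\}.$$

*Proof.* (a) Let $v_n=\Phi(n,0)(1_Q\mathbf 1)$ and $V(t,x)=e^{\xi\cdot x}\Phi(t,0)E_\xi(x)$. The function $V$ is periodic in $x$, and
$$\int_Q|V(n)|\le C\sum_ze^{\xi\cdot z}\int_{Q+z}|v_n|.$$
Lemma 1 gives $\int_{Q+z}|v_n|\le C\beta(n+1,z)$. So the terms with $|z|\le Rn$ contribute at most $C_Rn^Ne^{\omega n}$. By (5) with $k=|\xi|+1$, the other terms contribute at most $Ce^{\omega n}$ if $R$ is large.

Using Lemma 1 at noninteger times, we obtain $\int_Q|V(t)|\le C(1+t)^Ne^{\omega t}$. Since $V\ge\Gamma_x(t,0)\mathbf 1$ and $\theta$ is continuous, this forces $\Theta\le\omega$. Finally, $V_t=K_\xi V+AV$ and $|K_\xi V|\le C\int_Q|V|$. Duhamel's formula and (4) give $|V|\le C(1+t)^{N+1}e^{\omega t}$.

(b) By periodicity, take $z'=0$. Lemma 1 gives $u(k+1)\ge\varepsilon1_Q\mathbf 1$ with $\varepsilon=\gamma\min\{M(k,0),\eta_{n,z}\}$. After time $n$, the solution with datum $\varepsilon1_Q\mathbf 1$ equals $\varepsilon v_n+O_n(\varepsilon^{1+\alpha})$, uniformly in $x$. If $\eta_{n,z}$ is small, this is at least $\frac12\varepsilon\beta(n,z)\mathbf 1$ on $Q+z$. ∎

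Given $c$ and $e$, put $a=a(n,z)=z\cdot e-c(n+1)$. For a weak front $U$, let
$$g(\sigma)=\int_Q|U(\sigma+x\cdot e,0,x)|\,dx.$$
The cell masses of $u^\sigma$ are $M(n,z)=g(\sigma+z\cdot e-cn)$. Lemma 3(b) therefore gives
$$g(\sigma+a)\ge\gamma_0\beta(n,z)\min\{g(\sigma),\eta_{n,z}\}\quad\text{for all }\sigma,n,z. \tag{7}$$
As in Carr and Chmaj [CC], we study the abscissa of convergence of a Laplace transform.

**Lemma 4.** *Let $c>0$. Let $g\ge0$ be bounded and measurable and satisfy (7), with $g(+\infty)=0$ and $\liminf_{\sigma\to-\infty}g>0$. Put*
$$\nu=\sup\Big\{\nu':\int_0^\infty e^{\nu'\sigma}g(\sigma)\,d\sigma<\infty\Big\}.$$
*Then $0<\nu<\infty$ and $\lambda(\nu e)\le c\nu$. In particular, $c\ge c^*(e)$ and $c\nu\ge\Theta$. Moreover $c\nu>\Theta$ unless $c\in G(e)$.*

*Proof.* Taking $a$ large in (7) shows that $g>0$ everywhere. Fix $(n,z)$ and write $\beta_0=\gamma_0\beta(n,z)$. For large $\sigma$ we have $g(\sigma+a)\ge\beta_0g(\sigma)$. We claim that
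$$\gamma_0\beta(n,z)\,e^{\nu a}\le1. \tag{8}$$

* If $a>0$, then $g(\sigma+ja)\ge\beta_0^jg(\sigma)$. The integral diverges whenever $\beta_0e^{\nu'a}\ge1$. This gives $\nu<\infty$ and (8).
* If $a<0$, then $g(\sigma+j|a|)\le\beta_0^{-j}g(\sigma)$. The integral converges whenever $\beta_0e^{\nu'a}>1$. This is an open condition on $\nu'$, so it fails at $\nu$.
* If $a=0$, then $\beta_0\le1$.

By (8) and Lemma 3(a), $\lambda(\nu e)\le c\nu$. Clearly $\nu\ge0$, and $\lambda(0)>0$ excludes $\nu=0$. If $c\nu=\Theta$, then $\Theta>0$ and $\nu e\in F$, so $c\in G(e)$. ∎

## 3. The set $F$

Split the normalized period map into a local part and a smoothing part:
$$P=e^{-\Theta}\Phi(1,0)=D+S,\qquad D(x)=e^{-\Theta}\Gamma_x(1,0),\qquad S=e^{-\Theta}\int_0^1\Phi(1,r)K\,\Gamma(r,0)\,dr .$$
The Perron root of $D(x)$ is $d(x)=e^{\theta(x)-\Theta}$, and $1-d$ is comparable to $\Theta-\theta$. For $v\ge0$ and all $R,k$,
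$$\gamma_R\Big(\int_{B_R(x)}|v|\Big)\mathbf 1\le Sv(x)\le C_k\Big(\int e^{-k|x-y|}|v(y)|\,dy\Big)\mathbf 1. \tag{9}$$
The upper bound follows from (H1) and (5). For the lower bound, apply Lemma 1 after resetting $v$ to $0$ at the single point $x$. This changes neither $Sv(x)$ nor the integral.

Part (a) of the next lemma is a known criterion (see [C], [BS], [WZ, §2]). We include it because its proof is the first half of the proof of (b).

**Lemma 5.** *Let $\xi\in F$.*

*(a) We have $(\Theta-\theta)^{-1}\in L^1(Q)$. In particular, $\theta<\Theta$ almost everywhere.*

*(b) If $(\Theta-\theta)^{-1}\notin L^2(Q)$, then $\lambda(\xi')=\Theta+o(|\xi'-\xi|)$ as $\xi'\to\xi$.*

*Proof.* On continuous periodic functions, define
$$P_\xi v=e^{\xi\cdot x}P(e^{-\xi\cdot x}v)=Dv+S_\xi v.$$
Its spectral radius is $e^{\lambda(\xi)-\Theta}=1$. Write $\|v\|=\int_Q|v|$. By (9), for $v\ge0$ and $|\xi'-\xi|\le1$,
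$$\gamma\|v\|\mathbf 1\le S_\xi v\le C\|v\|\mathbf 1,\qquad |S_{\xi'}v-S_\xi v|\le C|\xi'-\xi|\,\|v\|.$$

For $\varepsilon>0$, put
$$V=(1+\varepsilon-P_\xi)^{-1}\mathbf 1,\qquad w=(1+\varepsilon-D)V=S_\xi V+\mathbf 1,\qquad \omega=1+\|V\|.$$
Then $w\ge\gamma\omega\varphi$, where $\varphi(x)\gg0$ is the normalized Perron vector of $D(x)$. Hence $V\ge\gamma\omega(1+\varepsilon-d)^{-1}\varphi$. Integrating gives $\int_Q(1+\varepsilon-d)^{-1}\le C$, and letting $\varepsilon\to0$ proves (a).

For (b), let $W=(1+2\varepsilon-D)^{-1}w$ and $I(\varepsilon)=\int_Q(1+2\varepsilon-d)^{-2}$. The resolvent identity gives
$$V-W\ge\gamma\varepsilon\omega(1+2\varepsilon-d)^{-2}\varphi.$$
Since $S_\xi V\le w$ and $\|W\|\le\omega$, it follows that
$$S_{\xi'}W\le w-\big(\gamma\varepsilon I(\varepsilon)-C|\xi'-\xi|\big)\omega\mathbf 1 .$$

Fix $\kappa>0$ and take $\varepsilon=\kappa|\xi'-\xi|$. As $I(0+)=\infty$, the bracket is positive for $\xi'\neq\xi$ close to $\xi$. Then $P_{\xi'}W\le(1+2\varepsilon)W$ with $W\gg0$. Therefore $\lambda(\xi')\le\Theta+2\kappa|\xi'-\xi|$. ∎

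## 4. The obstruction

The next proposition gives nonexistence in both Theorem 1 and Theorem 2. Think of $T(z)$ as the time at which the cell $Q+z$ is invaded.

**Proposition 6.** *Assume $\Theta>0$ and $F\neq\emptyset$, and let $x_0\in Q$ satisfy $\theta(x_0)=\Theta$. There do not exist an entire solution $u$ and a map $T:\mathbb Z^N\to\mathbb Z$ such that:*

*(a) $|T(z)-T(z')|\le C|z-z'|$;*

*(b) $\inf_zM(T(z),z)>0$;*

*(c) $u(T(z)+t,x_0+z)\to0$ as $t\to-\infty$, uniformly in $z$;*

*(d) $\Theta T(z)\ge\min_{\xi\in F}\xi\cdot z-o(|z|)$ as $|z|\to\infty$.*

*Proof.* Suppose they exist. Define
$$H(x)=e^{-\Theta T(z)}\quad(x\in Q+z),\qquad \hat u(x)=\sum_{n\in\mathbb Z}e^{-\Theta n}u(n,x).$$
We show that this transform converges at the borderline rate $\Theta$. The nonlinear loss then forces a growth rate above $\Theta$, which (d) forbids.

*Step 1: convergence.* Fix $z$. Let $y(t)=\psi(t,x_0)\cdot u(t,x_0+z)$ and $w(t)=Ku(t,x_0+z)$. By (H2),
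$$y'\ge\Theta y-C_0y^{1+\alpha}+\gamma|w|.$$
By (c), there is $\ell$, independent of $z$, such that $C_0y^\alpha\le\Theta/2$ for $t\le t_z:=T(z)-\ell$. For these times $y'\ge\Theta y/2$, so $\int_{-\infty}^{t_z}y^\alpha\le C$.

Multiply the differential inequality by $\exp(-\Theta t+C_0\int_{-\infty}^ty^\alpha)$ and integrate. This gives
$$\int_{-\infty}^{t_z}e^{-\Theta t}|w|\,dt\le Ce^{-\Theta T(z)}.$$
The integral over $t>t_z$ obeys the same bound because $w$ is bounded. By Lemma 1, $|w(t)|\ge\gamma M(n,z)$ for $t\in[n+1,n+2]$. Therefore
$$\int_{Q+z}|\hat u|\le Ce^{-\Theta T(z)}. \tag{10}$$

By (a), $H(x')\le Ce^{C|x-x'|}H(x)$. Together with (9), this shows that for $v\ge0$,
$$\int_{Q+z}|v|\le\rho\, e^{-\Theta T(z)}\ \text{ for all }z\quad\Longrightarrow\quad Sv\le C\rho H\mathbf 1. \tag{11}$$

*Step 2: a uniform nonlinear loss.* Duhamel's formula gives
$$\Phi(1,0)u(n)=u(n+1)+\int_n^{n+1}\Phi(n+1,t)\big(Au-f(u)\big)\,dt.$$
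The integrand is nonnegative. By (b) and Lemma 1, $u\ge\gamma\mathbf 1$ on $[T(z)+1,T(z)+2]\times(Q+z)$. By (3) and compactness, $Au-f(u)\ge\gamma\mathbf 1$ there.

Multiply by $e^{-\Theta(n+1)}$ and sum over $n$. For some $\delta>0$ we obtain
$$D\hat u+S\hat u\ge\hat u+\delta H\mathbf 1 \tag{12}$$
wherever $\hat u$ is finite. By (10), this is almost everywhere.

*Step 3: truncation.* Take the scalar product of (12) with $\psi(0,x)$, and use (10) and (11). This gives
$$(1-d)\,|\hat u|\le CH$$
wherever $\hat u$ is finite.

Let $X=\{d\le1-\varepsilon,\ |\hat u|<\infty\}$ and $V=1_X\hat u$. Then $|V|\le C_\varepsilon H$. By (11) and Lemma 5(a), we can fix $\varepsilon$ so small that $X\neq\emptyset$ and
$$S(1_{X^c}\hat u)\le C\Big(\int_{Q\cap\{d>1-\varepsilon\}}\frac{dx}{1-d}\Big)H\mathbf 1\le\frac\delta2H\mathbf 1 .$$
On $X$, (12) now gives $PV\ge V+\frac\delta2H\mathbf 1$. Off $X$, we have $V=0$. Hence there is $\delta'>0$ such that
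$$P^nV\ge(1+\delta')^nV\qquad(n\ge1). \tag{13}$$
Also $V\neq0$, because $\hat u\gg0$.

*Step 4: contradiction.* Given $\kappa>0$, choose a finite $\kappa$-net $\{\xi_j\}$ in the closed $2\kappa$-neighbourhood of $F$. Then
$$\max_j(-\xi_j\cdot x)\ge\max_{\xi\in F}(-\xi\cdot x)+\kappa|x|.$$
By (d), $V\le C_\kappa\sum_jE_{\xi_j}$. Apply $P^n$, evaluate at a point where $V\ne0$, and use (13). We get
$$\log(1+\delta')\le\max_j\lambda(\xi_j)-\Theta.$$
The right side tends to $0$ as $\kappa\to0$, while $\delta'$ is independent of $\kappa$. ∎

**Corollary 7.** *Let $U$ be a weak front with $c\in G(e)$, and let $\theta(x_0)=\Theta$. Then $U(s,t,x_0)$ does not tend to $0$ uniformly in $t$ as $s\to+\infty$.*

*Proof.* Otherwise take $u=u^0$ and $T(z)=\lfloor z\cdot e/c\rfloor+\ell$, with $\ell$ a large integer. Conditions (a) and (c) are immediate. Condition (b) holds because $g(-\infty)>0$. Condition (d) holds because $(\Theta/c)e\in F$. ∎

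## 5. Proof of Theorem 1

Lemma 4 and Corollary 7 give the nonexistence statements. Now fix $c>0$ with $c\ge c^*(e)$. We construct $U_c$ by adding a small moving source, an analogue of Weinberger's recursion [W].

*Step 1: forced problems.* Choose $\mu>0$ with $\lambda(\mu e)=\mu c^*(e)$. Put $c_k=c+1/k$ and $\chi(s)=\min\{1,e^{-\mu s}\}$. Consider
$$u_t=Ku+f(u)+k^{-1}\chi(x\cdot e-c_kt+\sigma)(p-u). \tag{14}$$
The solution starting from $0$ at time $\tau$ stays in $[0,p]$. As $\tau\downarrow-\infty$, it increases to an entire solution $u_k^\sigma\gg0$ of (14). By periodicity,
$$u_k^\sigma(t+n,x+z)=u_k^{\sigma+z\cdot e-c_kn}(t,x). \tag{15}$$
In the autonomous case, (15) holds for all real $n$.

For $h\ge0$ we have $e^{-\mu h}\chi(s)\le\chi(s+h)\le\chi(s)$. Comparison and (H3) therefore give
$$e^{-\mu h}u_k^\sigma\le u_k^{\sigma+h}\le u_k^\sigma. \tag{16}$$
Since $\lambda(\mu e)<\mu c_k$, we also have
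$$u_k^\sigma(t)\le C\int_{-\infty}^te^{\mu(c_kr-\sigma)}\Phi(t,r)E_{\mu e}\,dr\le C_ke^{-\mu(x\cdot e-c_kt+\sigma)}\mathbf 1 .$$

Thus $g_k(\sigma)=\int_Q|u_k^\sigma(0)|$ is positive, continuous and nonincreasing, with $g_k(+\infty)=0$. It satisfies (7) with $c_k$ in place of $c$, because $u_k^\sigma$ is a supersolution of (1).

As $\lambda(0)>0$, Lemma 3(a) shows that $\beta$ is unbounded. Fix $(n,z)$ with $\gamma_0\beta(n,z)\ge2$, and put $\eta=\eta_{n,z}$. By (7), $g_k(-\infty)\ge2\min\{g_k(-\infty),\eta\}$, so $g_k(-\infty)\ge2\eta$. After translating $\sigma$ by an amount depending on $k$, we may assume $g_k(0)=\eta$.

*Step 2: a weak limit.* The functions $u_k^\sigma(t,x)$ are uniformly Lipschitz in $(\sigma,t)$. Along a subsequence, $u_k^\sigma(t,\cdot)$ converges weak-$*$ in $L^\infty$ to some $v^\sigma(t,\cdot)$, for every $(\sigma,t)$. By (H1), $Ku_k^\sigma$ converges to $w^\sigma:=Kv^\sigma$ locally uniformly in $(\sigma,t,x)$, and $w$ is continuous.

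The limit $g=\lim g_k$ is nonincreasing, satisfies (7), and has $g(0)=\eta$. The inequality $g(+\infty)\ge2\min\{g(+\infty),\eta\}$ forces $g(+\infty)=0$.

Let $\nu$ be given by Lemma 4. By monotonicity, $g(\sigma)\le Ce^{-\nu'\sigma}$ on $\mathbb R$ for each $0<\nu'<\nu$. Passing to the limit in Lemma 1 gives
$$|w^\sigma(t,x)|+\int_{B_R(x)}|v^\sigma(t)|\le C_{R,\nu'}\,e^{-\nu'(x\cdot e-ct+\sigma)}. \tag{17}$$
Moreover, $\theta<c\nu$ almost everywhere. Indeed, either $c\nu>\Theta$, or $c\nu=\Theta$ and $F\ne\emptyset$, in which case Lemma 5(a) applies.

*Step 3: the limit solves the nonlinear equation.* For each $(\sigma,x)$, let $y_\tau$ solve
$$y'=w^\sigma(t,x)+f(t,x,y) \tag{18}$$
with $y_\tau(\tau)=0$. Since $0\le w^\sigma\le Kp$, it stays in $[0,p]$. It is continuous in $(\sigma,t,x)$. As $\tau\downarrow-\infty$, it increases to the minimal nonnegative entire solution of (18), which we call $u^\sigma(t,x)$.

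Let $y_{k,\tau}$ start from $0$ at time $\tau$ and solve the ordinary differential equation obtained from (14) by replacing $Ku$ with the given function $Ku_k^\sigma$. By (3),
$$0\le u_k^\sigma(t,x)-y_{k,\tau}(t,x)\le\Gamma_x(t,\tau)u_k^\sigma(\tau,x).$$
As $k\to\infty$, $y_{k,\tau}\to y_\tau$ locally uniformly. Hence, for almost every $x$,
$$0\le v^\sigma(t,x)-y_\tau(t,x)\le\Gamma_x(t,\tau)v^\sigma(\tau,x).$$

Let $X\subset\{\theta<c\nu\}$ be compact, and choose $\nu'\in(0,\nu)$ with $c\nu'>\max_X\theta$. By (4) and (17), the right side tends to $0$ in $L^1(X)$ as $\tau\to-\infty$. Thus $v^\sigma(t)=u^\sigma(t)$ almost everywhere, and so $w^\sigma=Ku^\sigma$ everywhere.

It follows that $u^\sigma$ is an entire solution of (1). By the limits of (15) and (16),
$$U_c(s,t,x):=u^{s-x\cdot e+ct}(t,x)$$
is periodic in $(t,x)$ and nonincreasing in $s$. In the autonomous case it is independent of $t$.

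*Step 4: the leading edge and continuity.* On $X$, (4) and (17) give
$$|u^\sigma(t,x)|\le C\int_{-\infty}^te^{\theta(x)(t-r)}|w^\sigma(r,x)|\,dr\le C_Xe^{-\nu'(x\cdot e-ct+\sigma)}.$$
Also $0\le u^\sigma-y_\tau\le\Gamma_x(t,\tau)u^\sigma(\tau,x)$. So $y_\tau\to u^\sigma$ locally uniformly on $\mathbb R^2\times X$. Thus $U_c$ is continuous on $\{\theta<c\nu\}$, and it decays exponentially in $s$ on compact subsets of that set.

If $c\notin G(e)$, then $c\nu>\Theta$, and we may take $X=\overline Q$. This gives continuity everywhere and uniform exponential decay.

Suppose $c\in G(e)$. The points with $\theta<\Theta$ are already covered, so let $\theta(x_0)=\Theta$. As $\sigma\to\infty$, $u^\sigma(\cdot,x_0)$ decreases locally uniformly to a periodic function $q$. By (17), $q'=f(t,x_0,q)$. Corollary 7 applies, since Step 5 below gives the pointwise limit $U_c(-\infty)=p$ without using continuity. It shows that $q\not\equiv0$. Since $q'\ge A_0q$, we get $q\gg0$. Lemma 2 shows that such a $q$ is unique.

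For continuity at $x_0$, let $(\sigma_j,x_j)\to(\sigma,x_0)$. The functions $u^{\sigma_j}(\cdot,x_j)$ are uniformly Lipschitz. Any locally uniform subsequential limit $y$ is an entire solution of (18) at $(\sigma,x_0)$. By minimality,
$$y\ge u^\sigma(\cdot,x_0)\ge q\gg0.$$
Lemma 2 gives $y=u^\sigma(\cdot,x_0)$. So $U_c$ is continuous everywhere.

*Step 5: the limit behind the front.* The monotone limit $\lim_{\sigma\to-\infty}u^\sigma$ is a periodic solution whose cell masses are at least $\eta$. By Lemmas 1 and 2, it equals $p$. Once $U_c$ is known to be continuous, Dini's theorem makes the convergence uniform. ∎

## 6. Proof of Theorem 2

Statement 5 implies 2, 3 and 4. If 1 fails, Theorem 1 gives a continuous pulsating front: take $c=c^*(e)$ for a suitable $e$ if $\Theta>0$, and any large $c$ if $\Theta\le0$. The corresponding solution is a uniformly continuous transition front, so 2, 3 and 4 all fail.

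It remains to prove that 1 implies 5. Assume 1. Then $\Theta>0$. By convexity, $F$ contains $0$ and hence the segment from $0$ to $(\Theta/c^*(e))e$, for every $e$. Let $u\not\equiv0,p$ be a spike-free entire solution. We verify the conditions of Proposition 6.

*Step 1: invasion times.* By Lemma 1 and (4),
$$\beta(n+1,0)\ge\gamma\int_Qe^{n\theta}\to\infty.$$
Fix $n_0$ with $\gamma_0\beta(n_0,0)\ge2$. By Lemma 3(b), the mass in a cell doubles every $n_0+1$ time units until it reaches $\eta_{n_0,0}$. It then stays above that level along this progression of times. Lemma 1 controls the intermediate times.

So there is $\eta>0$ with the following property. For all $\varepsilon,R>0$ there is $\ell$ such that
$$\int_{B_R(z)}|u(t)|\ge\varepsilon\quad\Longrightarrow\quad M(n,z)\ge\eta\ \text{ for all integers }n\ge t+\ell. \tag{19}$$

Let $T(z)=\inf\{n:M(n,z)\ge\eta\}$. Since $u\not\equiv0$ is spike-free, (19) gives $T<+\infty$. If $T(z)=-\infty$ for one $z$, then (19) gives $M\ge\eta$ everywhere, and Lemmas 1 and 2 give $u\equiv p$. Hence $T$ is finite.

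Condition (b) holds by definition. Condition (a) follows from (19) applied to neighbouring cells. If $|u(t,x_0+z)|\ge\varepsilon$, then spike-freeness and (19) give $T(z)\le t+C_\varepsilon$. This is (c).

*Step 2: a limit shape.* Put
$$\tau(z)=\sup_{z'}\,[T(z'+z)-T(z')].$$
This function is subadditive and Lipschitz. By Fekete's lemma, $\tau(\lfloor jx\rfloor)/j$ converges at rational $x$. The Lipschitz bound makes the convergence locally uniform on $\mathbb R^N$. The limit $\bar\tau$ is convex and positively homogeneous, and $\tau(z)=\bar\tau(z)+o(|z|)$.

Write $\bar\tau(x)=\max_{\zeta\in\Sigma}\zeta\cdot x$, with $\Sigma$ compact and convex. Since $T(z)\ge T(0)-\tau(-z)$,
$$T(z)\ge\min_{\zeta\in\Sigma}\zeta\cdot z-o(|z|).$$
Condition (d) will therefore follow from $\Theta\Sigma\subset F$.

*Step 3: $\Theta\Sigma\subset F$.* Suppose $\gamma_0\beta(n,z)\ge1$. Iterating Lemma 3(b) and then using (19) gives $\tau(jz)\le j(n+1)+C_{n,z}$. Hence $\bar\tau(z)\le n+1$.

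If $\beta(n,z)>1$, then by (6) this applies to $(jn,jz)$ for all large $j$. Consequently
$$\beta(n,z)>1\quad\Longrightarrow\quad\bar\tau(z)\le n. \tag{20}$$

Fix $\zeta\in\Sigma\setminus\{0\}$ and consider the points
$$\big(\zeta\cdot z-n,\ \log\beta(n,z)\big)\in\mathbb R^2.$$
By (6) and (20), no finite sum of these points lies in the open quadrant $(0,\infty)^2$. By rational approximation, neither does any convex combination. Separating the two convex sets gives $\nu,\kappa\ge0$, not both zero, with
$$\nu(\zeta\cdot z-n)+\kappa\log\beta(n,z)\le0\quad\text{for all }(n,z).$$

Since $\zeta\cdot z-n$ takes positive values, $\kappa>0$, and we normalize $\kappa=1$. Lemma 3(a) gives $\lambda(\nu\zeta)\le\nu$. Here $\nu>0$, because $\lambda(0)>0$.

Thus $c^*(e)\le1/|\zeta|$ for $e=\zeta/|\zeta|$. So $\Theta\zeta$ lies on the segment from $0$ to $(\Theta/c^*(e))e$, which is contained in $F$. All four conditions of Proposition 6 hold, a contradiction. ∎

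## 7. Proof of Theorem 3

(a) The first claim is Lemma 5(a). For the second, let $c\in G(e)$ and $\xi=(\Theta/c)e$. By Lemma 5(b), for small $h>0$,
$$\lambda((1+h)\xi)=\Theta+o(h)<(1+h)\Theta=c\,|(1+h)\xi|.$$
Hence $c^*(e)<c$.

If $A$ is $C^2$ in $x$, so is the simple eigenvalue $e^\theta$. Then $\Theta-\theta(x)\le C|x-x_0|^2$ near a maximum point $x_0$, which gives the stated dimensions.

(b) First we check (H2). Iterate
$$p\mapsto\tfrac12\Big(\Theta-b+\sqrt{(\Theta-b)^2+4J*p}\Big)$$
from a large constant. The iterates decrease to a periodic steady state $p\ge(\Theta-b)^+$. It is continuous because $J*p$ is. Its zero set is open and closed, so $p>0$. This argument also covers the asymmetric kernel mentioned after Theorem 3.

Here $\theta=\Theta-b$ and $\lambda=\Theta+\Lambda$. The function $\Lambda(\xi)\ge0$ is the spectral bound of $K_\xi-b$, and it does not depend on $\Theta$. For continuous periodic $w>0$,
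$$K_\xi(w/b)\le w\quad\Longrightarrow\quad\xi\in F. \tag{21}$$
Indeed, $\phi=w/(b+\varepsilon)$ then satisfies $(K_\xi-b)\phi\le\varepsilon\phi$, for every $\varepsilon>0$.

Taking $w=1$ shows that $F$ contains the ball of radius $\log2$ about $0$. Hence $G(e)=[c^\dagger(e),\infty)$, where
$$c^\dagger(e)=\Theta/\max\{\mu:\mu e\in F\}.$$
Theorem 1 gives the first assertion.

Now let $1/b\in L^2(Q)$ and $0<\Theta\le1$. Let $\mu$ attain the minimum defining $c^*(e)$, and write $\xi=\mu e$ and $\Lambda=\Lambda(\xi)$. By superlinear growth, $\xi$ and $\Lambda$ are bounded independently of $e$ and $\Theta$. The constants below are therefore independent of $e$ and $\Theta$ too.

We must show that
$$(\Theta/c^*(e))\,e=\rho\xi\in F,\qquad\text{where }\rho=\frac{\Theta}{\Theta+\Lambda}.$$
This is clear if $\Lambda=0$. Otherwise put
$$\phi=(2\Lambda+b-K_\xi)^{-1}1>0,\qquad w=(2\Lambda+b)\phi=K_\xi\phi+1.$$
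Since $\phi\ge\gamma w$, iteration gives $w\ge\gamma K_\xi^k\phi\ge\gamma\int_Q\phi$ for a fixed large $k$. Also $1\le w\le1+C\int_Q\phi$. Thus $\max w\le C\min w$. Using $b^{-2}\in L^1(Q)$, we get
$$K_\xi(w/b)=K_\xi\phi+K_\xi\Big(\frac{2\Lambda w}{b(b+2\Lambda)}\Big)\le(1+C_1\Lambda)w .$$

Hölder's inequality now gives
$$K_{\rho\xi}(w^\rho/b)\le\big(K_\xi(w/b)\big)^\rho\big(J*(1/b)\big)^{1-\rho}\le\exp\Big(\frac{\Lambda(C_1\Theta-\log2)}{\Theta+\Lambda}\Big)w^\rho .$$
If $\Theta\le(\log2)/C_1$, then (21) gives $\rho\xi\in F$. ∎

## 8. Proof of Theorem 4

We use sliding, as Hamel and Roques [HR] do for local diffusion, but we do not need the exact asymptotics of the tail. By Theorem 1, $c\ge c^*(e)$ and $c\notin G(e)$.

In this section, "front" means a continuous, $t$-independent pulsating front of speed $c$ in direction $e$. Let $Z$ be a front or a nonnegative difference of two fronts, and put
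$$g_Z(\sigma)=\int_Q|Z(\sigma+x\cdot e,x)|\,dx.$$
The function $v(t,x)=Z(\sigma+x\cdot e-ct,x)$ satisfies $Kv-Cv\le v_t\le Kv+Av$.

*Step 1: three tail estimates.* Where $x\cdot e-ct+\sigma$ is large, the fronts are small, so $v_t\ge A_0v$. The proof of Lemma 1 therefore gives
$$Z(\sigma+x\cdot e-c,x)\ge\gamma\, g_Z(\sigma)\mathbf 1$$
for bounded $x$ and large $\sigma$. Choose the representative of $x$ modulo $\mathbb Z^N$ so that $x\cdot e-c\ge R$, and then use $v_t\ge-Cv$. We obtain
$$Z(s,x)\ge\gamma_R\,g_Z(\sigma)\mathbf 1\qquad(|s-\sigma|\le R,\ \sigma\text{ large}). \tag{22}$$
If $Z$ is a front, this holds for all $\sigma$.

Next let $Z$ be a front, and put $\nu_1=\max\{0,\Theta/c\}$. Since $\lambda(\nu_1e)>c\nu_1$, Lemma 3(a) gives a pair $(n,z)$ with $\gamma_0\beta(n,z)e^{\nu_1a}>1$. By (8) and $\nu>\nu_1$, this pair has $a<0$. The strict inequality persists for some $\nu'>\nu_1$. Iterating (7), and using (22) on bounded intervals, gives
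$$g_Z(\sigma+h)\le Ce^{-\nu'h}g_Z(\sigma)\qquad(\sigma,h\ge0). \tag{23}$$

Finally, for either type of $Z$, apply Duhamel's formula with $\Gamma_x$ from time $\tau$. By (23) for a front lying above $Z$, the initial term tends to $0$ in $L^1_{\rm loc}$ as $\tau\to-\infty$. Bounding $Kv$ by means of (22), we get
$$|Z(s,x)|\le C\int_0^\infty e^{\Theta r}g_Z(s+cr)\,dr\qquad(s\text{ large}). \tag{24}$$
This holds first almost everywhere, and then everywhere by continuity.

By (22)–(24), every component of a front $Z$ is comparable to $g_Z(\sigma)$ on the slab $\sigma\le s\le\sigma+R_0$, for large $\sigma$.

*Step 2: a maximum principle.* Let $Z_1,Z_2$ be fronts and $0<\kappa\le1$. We claim that if $\kappa Z_1\le Z_2$ on a slab $\sigma\le s\le\sigma+R_0$, then the same holds for all $s\le\sigma$.

Both fronts have a positive lower bound for $s\le\sigma+R_0$. Repeat the proof of Lemma 2 with
$$\rho_*=\sup\{\rho\le\kappa:\ \rho Z_1\le Z_2\text{ for }s\le\sigma+R_0\}.$$
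Comparison is valid in $\{s\le\sigma\}$. The kernels there see only $\{s\le\sigma+R_0\}$, and each point enters the region through the slab. This proves the claim.

In particular, if $\kappa Z_1\le Z_2$ on a sequence of slabs tending to $+\infty$, then it holds everywhere.

*Step 3: sliding.* Let $U$ be a front and $V=U_c$. We first show that $U\le V(\cdot+h)$ for some $h$.

If not, then for each $h\le0$ this inequality fails on every sufficiently distant slab. By Step 1,
$$g_U(\sigma)\ge\gamma g_V(\sigma+h)\ge\gamma e^{\nu'|h|}g_V(\sigma)$$
for large $\sigma$, with $\gamma$ independent of $h$. So $g_U/g_V\to\infty$. By Steps 1 and 2, every translate of $V$ then lies below $U$. This gives $U\equiv p$, which is absurd.

The set of $h$ with $U\le V(\cdot+h)$ is closed and bounded above. Translate $V$ so that its largest element is $0$, and put $Z=V-U\ge0$.

Suppose $\limsup_{\sigma\to\infty} g_Z/g_V>0$. By Step 1, $U\le(1-\delta)V$ on a sequence of distant slabs, for some $\delta>0$. By the limit of (16), $(1-\delta)V\le V(\cdot+h)$ for small $h>0$. Step 2 then contradicts maximality.

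Hence $g_Z=o(g_V)$. By (22)–(24), $Z=o(V)$ uniformly as $s\to+\infty$. Step 2 gives $\kappa V\le U$ for every $\kappa<1$. Therefore $U=V$. ∎
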